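# Isolating the ω⁴ tail of the nonphononic spectra of glasses with incoherent scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measured vibrational density of states of glasses exceeds Debye's law by a term proportional to $\omega^4$. This excess has been attributed to quasilocalized excitations, but phonon dispersion produces a term of the same order and may dominate it. We construct an observable that is free of this ambiguity. It combines three incoherent scattering intensities, taken at temperatures $T$ and $2T$, so that one-phonon scattering cancels exactly. Within harmonic theory we prove three results. First, the small-momentum signal of a uniformly stable solid is at most of order $T^4$, whatever its dispersion and disorder. Second, a $T^3$ signal that saturates at recoil energies of order $T$ implies, in any harmonic solid, that the number of localized excitations below $\omega$ is of order $\omega^5$. Third, for independent quasilocalized modes hybridized with phonons, an $\omega^4$ tail produces this $T^3$ signal, and a sum rule gives its prefactor without knowledge of the phonons or the mode shapes. We report no new measurements, and estimate the precision they would require.

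## I. Introduction

Glasses support two kinds of low-frequency vibrations. Phonons are spatially extended, and their vibrational density of states (VDoS) approaches Debye's law $A_{\rm D}\omega^2$. Nonphononic excitations have a small core surrounded by an $r^{-2}$ elastic field. The soft potential model predicts that their VDoS has a tail ${\cal D}_{\rm G}(\omega)\simeq A_{\rm g}\omega^4$ [1], and simulations of many computer glasses confirm this [2,3].

Moriel, Lerner and Bouchbinder looked for this tail in laboratory glasses [4]. They subtracted a fitted Debye term from six measured spectra, found remainders consistent with $\omega^4$, and identified the coefficient with $A_{\rm g}$.

That identification has since been questioned. Lerner and Bouchbinder showed that nonlinear phonon dispersion contributes at the same order [5], so that

$$
{\cal D}(\omega)\simeq A_{\rm D}\,\omega^2+(A_{\rm w}+A_{\rm g})\,\omega^4 . \tag{1}
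$$

In their stable computer glasses the phononic coefficient $A_{\rm w}$ exceeds $A_{\rm g}$, and they concluded that the excess found in [4] may well be phononic. Heterogeneous elasticity theory also yields an $\omega^4$ excess [6]. Festi et al. measured the VDoS of vapor-deposited glasses down to about 70 GHz, and could neither establish nor exclude quasilocalized modes [7].

The route available from [5] is to measure the longitudinal and transverse dispersion and subtract $A_{\rm w}$. This gives $A_{\rm g}$ as a possibly small difference of two terms of equal order, and does not show that the remaining modes are localized.

Here we construct an observable in which the nonphononic tail is the leading low-temperature term. It needs no subtraction of $A_{\rm D}$ or $A_{\rm w}$. We prove that it certifies localization and determines the exponent of the tail, and we derive a sum rule for $A_{\rm g}$.

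The closest earlier work is that of Buchenau, Pecharroman, Zorn and Frick [8], who used the non-Gaussian momentum dependence of incoherent scattering to estimate the size of soft modes in polymers (see also [9]). That non-Gaussianity receives contributions from all frequencies, whereas our combination selects frequencies of order $T$. The suppression of phonons by quartic functionals of a mode is familiar from simulations [10]. Imaginary-time analysis of scattering data is discussed in [11]. Our bound on phonons uses an inequality of Rumin [12,13].

## II. Exact relations and measurement procedure

We set $\hbar=k_{\rm B}=1$. Consider a harmonic solid of atoms of mass $m$, with $N$ Cartesian coordinates $i$, a clamped boundary, and a positive definite dynamical matrix $H$. Let $P_\omega$ project onto the modes with frequency at most $\omega$, and define the local cumulative spectrum

$$
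n_i(\omega)=(P_\omega)_{ii}.
$$

Brackets $\langle\cdot\rangle$ denote the average over $i$ and over samples, so $\langle n(\omega)\rangle$ is the cumulative VDoS. We write $X\lesssim Z$ for $X\le cZ$ with a constant $c$, and $X\asymp Z$ if also $Z\lesssim X$. No constant depends on $N$.

Let $S(Q,E;T)$ be the normalized incoherent structure factor, averaged over three orthogonal directions of the momentum transfer. Let $\lambda=Q^2/2m$ be the recoil energy. The standard harmonic result [14], valid to all orders in $Q$, is

$$
\int S\,e^{-E\tau}dE=\left\langle \exp\!\left[-\lambda\!\int\! dn_i(\omega)\,\frac{\cosh\frac{\omega}{2T}-\cosh\left(\frac{\omega}{2T}-\omega\tau\right)}{\omega\sinh\frac{\omega}{2T}}\right]\right\rangle . \tag{2}
$$

Define

$$
g_i(T)=\int\frac{dn_i(\omega)}{\omega}\coth\frac{\omega}{2T},\qquad h_i(T)=\int\frac{dn_i(\omega)}{\omega\sinh(\omega/2T)} .
$$

The Debye–Waller factor is $f(\lambda,T)=\langle e^{-\lambda g}\rangle$. It is the weight of the elastic line when the local spectra of the macroscopic solid are continuous. Setting $\tau=1/2T$ in Eq. (2) gives a second measurable quantity,

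$$
f_{\rm s}(\lambda,T)\equiv\int S\,e^{-E/2T}dE=\langle e^{-\lambda(g-h)}\rangle .
$$

By detailed balance, $f_{\rm s}$ is the elastic weight plus twice the integral of $Se^{-E/2T}$ over $E>0$.

The identity $\coth(z/2)=\coth z+1/\sinh z$ implies $g_i(2T)=g_i(T)+h_i(T)$. The exponents in $f_{\rm s}(T)$, $f(T)$ and $f(2T)$ are therefore equally spaced for every coordinate. Their second difference is our observable:

$$
\boxed{\,Y(\lambda,T)\equiv f(\lambda,2T)-2f(\lambda,T)+f_{\rm s}(\lambda,T)=\left\langle e^{-\lambda(g-h)}\left(1-e^{-\lambda h}\right)^2\right\rangle .\,} \tag{3}
$$

Equation (3) is exact, and has no term linear in $\lambda$. Since $g_i\ge h_i$,

$$
0\le Y\le\lambda^2V(T),\qquad V(T)\equiv\lim_{\lambda\to0}\frac{Y}{\lambda^2}=\langle h^2\rangle . \tag{4}
$$

Thus the $Q^4$ coefficient of $Y$ is the second moment of the local spectrum, with frequencies well above $T$ exponentially suppressed.

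A scaling estimate shows why this helps. Phonons give $h_i\sim T^2$ on every atom and contribute $T^4$ to $V$. Quasilocalized modes with $\omega\sim T$ give $h_i\sim1/T$ on a fraction $T^5$ of the atoms and contribute $T^3$.

The procedure is to measure $f$ and $f_{\rm s}$ at a series of low temperatures, form $Y$, and apply three tests:

1. Check whether $V/T^4$ grows without bound on cooling.
2. Determine the exponent of $V(T)$, and check that $Y/\lambda^2$ decreases on the scale $\lambda\sim T$.
3. Integrate $Y/\lambda^2$ over $\lambda$.

## III. Analysis of the signal

We now state what each test establishes. Proofs are given in the Supplemental material.

The first test excludes phonons. Call a positive definite matrix $L$ a *Debye reference* if its local cumulative spectra are at most $A_L\omega^3/3$ for all $i$ and $\omega$. A multiple of the three-dimensional lattice Laplacian is an example. Call a solid *uniformly stable* if $H\ge L$ for such an $L$. This class contains stable crystals and disordered elastic lattices whose local moduli are bounded below. It allows strong dispersion and Rayleigh scattering, so its members can show the $\omega^4$ excess analyzed in [4].

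**Theorem 1.** *Every uniformly stable solid obeys, at all $T$,*

$$
V(T)\le 3\sqrt{15}\,\pi^4A_L^2\,T^4 . \tag{5}
$$

The second test counts localized excitations. The count must tolerate hybridization, because the eigenmodes of a large glass mix soft spots with phonons. Call a subspace *$\eta$-extended* if each of its unit vectors $\psi$ has $\psi(i)^2\le\eta$ for all $i$. Let $N{\cal N}_\eta(\omega)$ be the sample average of the smallest codimension of an $\eta$-extended subspace within the range of $P_\omega$.

In words, ${\cal N}_\eta(\omega)$ is the number of directions, per coordinate, that must be removed from the modes below $\omega$ before all their superpositions are extended. At least that many orthonormal wave packets, built from these modes, each carry weight above $\eta$ on a single coordinate. In a uniformly stable solid ${\cal N}_\eta(\omega)$ vanishes at small $\omega$.

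**Theorem 2.** *Consider any harmonic solid. Suppose that, for some $\beta>3$, $x>0$ and $\delta>0$, and all small $T$,*

$$
V(T)\asymp T^{\beta-1},\qquad Y(xT,T)\le(1-2\delta)\,(xT)^2\,V(T). \tag{6}
$$

*Then, for every sufficiently small fixed $\eta>0$,*

$$
{\cal N}_\eta(\omega)\asymp\omega^{\beta+1}\qquad(\omega\to0). \tag{7}
$$

Both hypotheses concern measured quantities, and no model of the glass enters. For $\beta=4$, Eq. (7) is the cumulative form of the $\omega^4$ law.

The third test gives the prefactor, and for this we specify a class of glasses. We add soft modes to the static compliance of a uniformly stable background:

$$
H^{-1}=C_0+\sum_a\frac{\psi_a\psi_a^{\rm T}}{\omega_a^2},\qquad 0<C_0\le L^{-1}. \tag{8}
$$

Our assumptions are as follows.

- The atoms have a minimal separation, which is the unit of length.
- Given the background, the soft modes form a Poisson process. Each has a central atom, a frequency $\omega_a$ below a fixed cutoff, and a unit vector obeying $|\psi_a(i)|\lesssim(1+r_{ai})^{-2}$. Here $r_{ai}$ is the distance from the center to coordinate $i$.
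- The mean number of modes centered on any one atom, with frequency in $d\omega$, is $\lesssim\omega^\beta d\omega$.
- The mean number per coordinate is ${\cal D}_{\rm G}(\omega)d\omega$, where ${\cal D}_{\rm G}(\omega)/\omega^\beta\to A_{\rm g}>0$ as $\omega\to0$, and $3<\beta<5$.

The background and the distribution of mode shapes are otherwise arbitrary. The $\psi_a$ need not be orthogonal, and they are not eigenvectors of $H$. Their hybridization with phonons and with each other is fully retained. The range of $\beta$ includes the values $3.5$, $4$ and $4.5$ compared in [4].

**Theorem 3.** *These glasses satisfy Eq. (6). If the mean of $\sum_i\psi_a(i)^4$ over modes of frequency $\omega$ tends to $I$ as $\omega\to0$, then*

$$
V(T)=4\,\Gamma(\beta-1)\,\zeta(\beta-2)\,I A_{\rm g}\,T^{\beta-1}\,[1+o(1)] . \tag{9}
$$

*Whether or not $I$ exists,*

$$
\limsup_{T\to0}\left|\frac1{T^\beta}\int_0^{xT}Y(\lambda,T)\,\frac{d\lambda}{\lambda^2}-c_\beta A_{\rm g}\right|\lesssim x^{-1/4}. \tag{10}
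$$

*With $\ell(z)=z\ln z$, the constant is*

$$
c_\beta=\int_0^\infty s^{\beta-1}\left[\ell\!\left(\tanh\tfrac s4\right)-2\,\ell\!\left(\coth\tfrac s2\right)+\ell\!\left(\coth\tfrac s4\right)\right]ds . \tag{11}
$$

For the $\omega^4$ tail, at low $T$ and large $x$, these results read

$$
V\simeq\frac{4\pi^2}{3}\,IA_{\rm g}T^3,\qquad \int_0^{xT}Y\,\frac{d\lambda}{\lambda^2}\simeq25.3\,A_{\rm g}T^4 . \tag{12}
$$

Neither $A_{\rm D}$ nor $A_{\rm w}$ appears. The mode shapes drop out of the integral because the measure $d\lambda/\lambda^2$ makes each coordinate's contribution proportional to $\psi_a(i)^2$, and these weights sum to one. In a uniformly stable solid, Eqs. (4) and (5) bound the same integral by a multiple of $xT^5$, so the procedure correctly returns $A_{\rm g}=0$.

We finally estimate the size of the effect. Debye phonons give $\langle h\rangle\simeq\pi^2A_{\rm D}T^2$. The $T^3$ term in $V$ exceeds $\langle h\rangle^2$ below

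$$
T_*=\frac{4IA_{\rm g}}{3\pi^2A_{\rm D}^2}.
$$

Table I evaluates this scale for two glasses analyzed in [4], treating each as a single species. It assigns the whole fitted $\omega^4$ coefficient to $A_{\rm g}$, so it overestimates $T_*$ when $A_{\rm w}>0$.

| Glass | $A_{\rm D}$ (meV$^{-3}$) | Fitted $\omega^4$ coefficient (meV$^{-5}$) | $T_*/I$ |
|---|---|---|---|
| Polybutadiene | $3.8\times10^{-3}$ | $9.5\times10^{-4}$ | $\approx100$ K |
| Glycerol | $4.8\times10^{-4}$ | $3.9\times10^{-5}$ | $\approx270$ K |

*Table I. Crossover scale computed from the coefficients reported in [4].*

We do not know $I$ for these materials. The illustrative value $I=10^{-2}$ gives $T_*$ of 1–3 K. Above $T_*$ one can use the variance $V-\langle h\rangle^2$, since $\langle h\rangle$ is the slope of $f_{\rm s}-f$ at $\lambda=0$. The variance also obeys Eq. (9).

For polybutadiene with this $I$, at $T=0.2$ meV and $\lambda=5$ meV, the nonphononic part of $\lambda^2V$ is about $2.5\times10^{-5}$. The one-phonon term that cancels is about $7.5\times10^{-3}$. The elastic intensities would thus be needed to better than $10^{-5}$. The sum rule is more demanding still, since its error bound decays slowly with $x$.

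## IV. Summary and outlook

The Debye subtraction of [4] measures $A_{\rm w}+A_{\rm g}$, and contains no information on localization. The combination in Eq. (3) removes both limitations. Uniformly stable solids cannot produce its $T^3$ law. That law, together with saturation at $\lambda\sim T$, implies an $\omega^5$ count of localized excitations in any harmonic solid. For independent soft modes, a sum rule then gives $A_{\rm g}$ itself.

These are theoretical results, and they do not decide whether a given laboratory glass has the tail. Three qualifications apply to an experiment.

- The analysis is harmonic. Tunneling systems and other anharmonic effects will set a lower limit on the usable temperatures.
- Measuring $f$ requires an energy resolution finer than the hybridization width of modes with $\omega\sim T$. Otherwise, emission and absorption in the same resonance are counted as elastic.
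- The theorems are stated for one species. For several species, Eq. (3) holds for each with its own recoil energy, and the contributions add with cross-section weights.

A natural first application is to computer glasses, where Eq. (2) can be evaluated directly and $A_{\rm g}$ is known independently.

---

# Supplemental material

We write $\|X\|_k=\langle|X_i|^k\rangle^{1/k}$, use $|v|$ for the Euclidean norm, and denote coordinate unit vectors by $\delta_i$. Set $p=\beta+1$ and $x=\lambda/T$. Introduce the decreasing functions

$$
\kappa(s)=\frac{\tanh(s/4)}{s},\qquad\phi(s)=\frac1{s\sinh(s/2)},
$$

and the scaled variables

$$
u_i=T(g_i-h_i)=\int\kappa(\omega/T)\,dn_i,\qquad b_i=Th_i=\int_0^\infty|\phi'(s)|\,n_i(sT)\,ds . \tag{S1}
$$

Then $V=\langle b^2\rangle/T^2$ and $Y=\langle y(xu,xb)\rangle$, where $y(\alpha,\gamma)=e^{-\alpha}(1-e^{-\gamma})^2$. Since $|\phi'|\sim4s^{-3}$ at small $s$ and decays exponentially at large $s$, the function $|\phi'|s^{p/2}$ is integrable for $p>4$.

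For any $s_0>0$ we have $\kappa(s_0)\le1/s_0$, and $\kappa\le c_0\phi$ on $(0,s_0]$ with $c_0=1/[4\phi(s_0)]$.

## S-I. The bound on phonons

The following is Rumin's inequality [12,13] in the form we need. We include its short proof.

**Lemma 1.** *Let $L$ be a Debye reference, let $X^{\rm T}LX\le\omega^2P_\omega$, and put $q_i=|X^{\rm T}\delta_i|^2$. Then $\langle q^3\rangle\le15A_L^2\,\omega^6\langle n(\omega)\rangle$.*

*Proof.* Let $\Pi_\nu$ project onto the eigenvalues of $L$ that are at most $\nu^2$. Integration by parts gives $(L^{-1}\Pi_\nu)_{ii}\le A_L\nu$. Since $L^{1/2}X$ has norm at most $\omega$,

$$
|X^{\rm T}\Pi_\nu\delta_i|^2\le A_L\omega^2\nu .
$$

Now use $L=\int_0^\infty2\nu(1-\Pi_\nu)\,d\nu$ and the triangle inequality:

$$
\omega^2\,{\rm Tr}P_\omega\ge{\rm Tr}X^{\rm T}LX\ge\sum_i\int_0^\infty2\nu\left(\sqrt{q_i}-\sqrt{A_L\omega^2\nu}\right)_+^2d\nu=\sum_i\frac{q_i^3}{15A_L^2\omega^4}.
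$$

Averaging proves the claim. ∎

*Proof of Theorem 1.* If $H\ge L$, Lemma 1 applies to $X=P_\omega$, for which $q_i=n_i$. The min–max principle gives $\langle n\rangle\le A_L\omega^3/3$. Hence

$$
\langle n^2\rangle\le\langle n\rangle^{1/2}\langle n^3\rangle^{1/2}\le3\sqrt{15}\,(A_L\omega^3/3)^2 .
$$

Minkowski's inequality in Eq. (S1) yields

$$
\|b\|_2\le(3\sqrt{15})^{1/2}A_LT^3\int_0^\infty s^2\phi(s)\,ds .
$$

The integral equals $\pi^2$, which proves Eq. (5). ∎

In such a solid $P_\omega\le\omega^2H^{-1}\le\omega^2L^{-1}$ and $(L^{-1})_{ii}\le A_L\nu+\nu^{-2}$ for any $\nu$. So $n_i\lesssim\omega^2$ for all $i$, and ${\cal N}_\eta(\omega)=0$ at small $\omega$.

## S-II. Counting localized excitations

A subspace is $\eta$-extended exactly when its projector has all diagonal entries at most $\eta$. It follows that

$$
\langle(n(\omega)-\eta)_+\rangle\le{\cal N}_\eta(\omega)\le\langle n(\omega)^2\rangle/\eta^2 . \tag{S2}
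$$

For the lower bound, the projector onto the removed directions has diagonal at least $(n_i-\eta)_+$, and its trace is the codimension. For the upper bound, impose $\psi(i)=0$ at every $i$ with $n_i>\eta$.

The wave packets mentioned in Sec. III are obtained one at a time. While the remaining subspace is not $\eta$-extended, choose a unit vector that violates the condition and pass to its orthogonal complement.

*Proof of Theorem 2.* At $T=\omega$ we have $b_i\ge\phi(1)n_i(\omega)$. The first hypothesis therefore gives

$$
\|n(\omega)\|_2\lesssim\omega^{p/2}. \tag{S3}
$$

This extends to all $\omega$ because $n_i\le1$. With Eq. (S2), it proves the upper bound in Eq. (7).

For the lower bound, use

$$
y(xu,xb)\ge x^2b^2e^{-x(u+b)}\ge x^2b^2\left[1-\min\{1,x(u+b)\}\right].
$$

The second hypothesis gives $\langle b^2\min\{1,x(u+b)\}\rangle\ge2\delta\langle b^2\rangle$. Consequently, the coordinates with $x(u+b)>\delta$ carry at least a fraction $\delta$ of $\langle b^2\rangle$.

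Choose $s_0=2x/\delta$. Since $u\le1/s_0+c_0b$, those coordinates have $b>b_0\equiv\delta/[2x(1+c_0)]$. Thus

$$
\|(b-b_0/2)_+\|_2^2\ge\tfrac\delta4\langle b^2\rangle\gtrsim T^p . \tag{S4}
$$

Split the integral for $b_i$ in Eq. (S1) at $s_1<s_2$. By Eq. (S3) and Minkowski's inequality, we can fix $s_1$ and $s_2$ so that the outer parts have total norm at most half of $\|(b-b_0/2)_+\|_2$ for all small $T$. The middle part is at most $\phi(s_1)n_i(s_2T)$. With $\eta_0=b_0/[2\phi(s_1)]$, Eq. (S4) then gives

$$
\langle(n(s_2T)-\eta_0)_+^2\rangle\gtrsim T^p .
$$

Because $n_i\le1$, the same bound holds without the square. Equation (S2) gives ${\cal N}_\eta(s_2T)\gtrsim T^p$ for every $\eta\le\eta_0$. ∎

## S-III. Local spectra in the presence of hybridization

Consider Eq. (8), with $4<p<6$ and the frequency cutoff as the unit. Define

$$
n_i^{\rm G}(\omega)=\sum_{\omega_a\le\omega}\psi_a(i)^2 .
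$$

**Lemma 2.** *Equation (S3) holds for all $\omega$, and $\|n(\omega)-n^{\rm G}(\omega)\|_2=o(\omega^{p/2})$ as $\omega\to0$.*

Let $\mathbb E$ average over the soft modes at fixed background. We use two forms of the Mecke formula [15]. Expectations of sums of products over distinct modes factorize. Also, conditional on one mode, the others have the law of the original process. For a vector sum $\Xi=\sum_a\xi_a$, factorization gives

$$
\mathbb E|\Xi-\mathbb E\Xi|^4\le3\Big(\mathbb E\sum_a|\xi_a|^2\Big)^2+\mathbb E\sum_a|\xi_a|^4 . \tag{S5}
$$

*Proof.* We may take $\omega\le1$. Write $P=P_\omega$ and fix $M\ge1$. Equation (8) gives

$$
P\delta_i=PHC_0\delta_i+\sum_a\psi_a(i)\,z_a,\qquad z_a=\omega_a^{-2}PH\psi_a . \tag{S6}
$$

Multiplying Eq. (8) by $PH$ on the left and $HP$ on the right gives

$$
PHC_0HP+\sum_a\omega_a^2z_az_a^{\rm T}=PH\le\omega^2P . \tag{S7}
$$

In particular $|z_a|\le\omega/\omega_a$.

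Call a mode *far* from $i$ if $r_{ai}>1/\omega$. Call the other modes *stiff* if $\omega_a>M\omega$, and *soft* otherwise. These classes split the sum in Eq. (S6) into $v_i^{\rm far}+v_i^{\rm stiff}+v_i^{\rm soft}$.

*Step 1: the background.* Since $C_0LC_0\le C_0$, Eq. (S7) shows that Lemma 1 applies to $X=C_0HP$. Hence $q_i=|PHC_0\delta_i|^2$ obeys

$$
\|q\|_2\le\|q\|_3\lesssim\omega^2\|n\|_2^{1/3}. \tag{S8}
$$

*Step 2: far modes.* Equation (S7) gives

$$
|v_i^{\rm far}|^2\le\omega^2F_i,\qquad F_i=\sum_{\rm far}\omega_a^{-2}\psi_a(i)^2 .
$$

The mean of $F_i$ is $\lesssim\omega$. Its variance is $\lesssim\omega^5$, because $\int_0^1\nu^{\beta-4}d\nu$ converges. Therefore $\langle|v^{\rm far}|^4\rangle\le\omega^4\langle F^2\rangle\lesssim\omega^6$.

*Step 3: stiff modes.* We have $|v_i^{\rm stiff}|\le\omega^2|\Xi|$ with $\Xi=\sum_{\rm stiff}\omega_a^{-2}\psi_a(i)\psi_a$. Convolving the two $r^{-2}$ envelopes, one of them truncated at $1/\omega$, gives

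$$
|\mathbb E\Xi(j)|\lesssim\min\{d^{-1},\,\omega^{-1}d^{-2}\},
$$

where $d$ is one plus the distance between $i$ and $j$. Thus $|\mathbb E\Xi|^2\lesssim1/\omega$. The two expectations on the right of Eq. (S5) are $\lesssim1$ and $\lesssim(M\omega)^{p-8}$, respectively. Hence

$$
\langle|v^{\rm stiff}|^4\rangle\lesssim\omega^6+M^{p-8}\omega^p ,
$$

with a constant independent of $M$.

*Step 4: soft modes and the uniform bound.* Put $t_a=|\psi_a(i)|\,\omega/\omega_a$, so that $|v_i^{\rm soft}|\le\sum_{\rm soft}t_a$. At fixed $M$,

$$
\mathbb E\sum_{\rm soft}t_a\lesssim\omega^{p-1},\qquad\mathbb E\sum_{\rm soft}t_a^k\lesssim\omega^p\quad(k=2,3,4).
$$

In the expansion of $(\sum t_a)^4$, the terms involving at least two distinct modes therefore have total mean $O(\omega^{2p-2})=o(\omega^p)$. It follows that $\langle|v^{\rm soft}|^4\rangle\lesssim\omega^p$.

Taking $M=1$ and using $n_i=|P\delta_i|^2$, Steps 1–4 give

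$$
\|n\|_2\lesssim\omega^2\|n\|_2^{1/3}+\omega^{p/2}.
$$

Since $p<6$, this proves Eq. (S3). Equation (S8) then gives $\langle q^2\rangle\lesssim\omega^{4+p/3}=o(\omega^p)$.

*Step 5: hybridization is narrow.* Condition on a mode $a$, and let $C'$ be the compliance without it. Fix $\varepsilon>0$, and let $P'$ project onto the eigenvalues of $C'$ that are at least $\varepsilon/\omega_a^2$. Put $\sigma=|P'\psi_a|$.

Split $\psi_a$ at distance $r_0$ from its center. The outer part has squared norm $\lesssim1/r_0$. By Cauchy–Schwarz, the squared norm of $P'$ applied to the inner part is at most the sum of $P'_{jj}$ over that ball. At small $\omega_a$, the law of the center is at most a constant times the uniform law. By the Mecke formula, the mean of $\sigma^2$ is therefore

$$
\lesssim r_0^{-1}+r_0^3\,\langle n(\omega_a/\sqrt\varepsilon)\rangle .
$$

By Eq. (S3), and since $r_0$ is arbitrary, $\sigma\to0$ in probability as $\omega_a\to0$.

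The vector $\chi=(1-P')\psi_a$ obeys $|\chi-\psi_a|=\sigma$ and

$$
|(\omega_a^2H^{-1}-1)\chi|=|\omega_a^2C'\chi+P'\psi_a-\sigma^2\psi_a|\le\varepsilon+2\sigma .
$$

So the component of $\psi_a$ on frequencies $\nu$ with $|\omega_a^2/\nu^2-1|>\theta$ has norm at most $\sigma+(\varepsilon+2\sigma)/\theta$. As $\varepsilon$ is arbitrary, the spectral weight of $\psi_a$ concentrates at $\nu/\omega_a=1$.

At any fixed ratio $\omega_a/\omega\ne1$, it follows that

$$
e_a\equiv z_a-\mathbf 1_{\omega_a\le\omega}\,\psi_a\to0
$$

in probability. Since $|e_a|\le2\omega/\omega_a$ and $\beta>3$, dominated convergence shows that $N^{-1}\sum_{\omega_a\le M\omega}|e_a|^4$ has mean $o(\omega^p)$.

*Step 6: conclusion.* Let $v_i^0=\sum\psi_a(i)\psi_a$, summed over modes with $\omega_a\le\omega$ that are not far. Then

$$
|v_i^{\rm soft}-v_i^0|\le\sum_{\rm soft}|\psi_a(i)|\,|e_a| .
$$

In the mean fourth power, the single-mode terms are $o(\omega^p)$ by Step 5 and $\sum_i\psi_a(i)^4\le1$. The remaining terms are $o(\omega^p)$ by Step 4.

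Combining all terms of Eq. (S6), and letting $M\to\infty$ after $\omega\to0$, gives $\langle|P\delta_i-v_i^0|^4\rangle=o(\omega^p)$. By Eq. (S3) and Hölder's inequality, $\|n-|v^0|^2\|_2=o(\omega^{p/2})$. Finally,

$$
\big||v_i^0|^2-n_i^{\rm G}\big|\le\sum_{a\ne a'\ {\rm soft}}t_at_{a'}+\omega^2F_i ,
$$

and the right side has norm $o(\omega^{p/2})$ by Steps 2 and 4. ∎

## S-IV. The amplitude and the sum rule

*Proof of Theorem 3.* At a fixed coordinate $i$, abbreviate $w_a=\psi_a(i)^2$, $\phi_a=\phi(\omega_a/T)$ and $\kappa_a=\kappa(\omega_a/T)$. Define

$$
b^{\rm G}=\sum_aw_a\phi_a,\qquad O=\sum_{a\ne a'}w_aw_{a'}\phi_a\phi_{a'} .
$$

Poisson factorization gives $\|n^{\rm G}(\omega)\|_2\lesssim\omega^{p/2}$, $\|b^{\rm G}\|_2\lesssim T^{p/2}$ and $\langle O\rangle\lesssim T^{2p}$. Lemma 2, Minkowski's inequality and dominated convergence in Eq. (S1) give

$$
\|b-b^{\rm G}\|_2=o(T^{p/2}). \tag{S9}
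$$

*The amplitude.* Let $I(\omega)$ be the mean of $\sum_i\psi_a(i)^4$ at frequency $\omega$. Then

$$
\langle b^2\rangle=\int{\cal D}_{\rm G}(\omega)\,I(\omega)\,\phi(\omega/T)^2\,d\omega+o(T^p).
$$

The envelope of $\psi_a$ places half its weight in a ball of fixed radius, so $I(\omega)\asymp1$ and $V\asymp T^{\beta-1}$. Equation (9) follows from

$$
\int_0^\infty s^\beta\phi^2\,ds=4\,\Gamma(\beta-1)\,\zeta(\beta-2).
$$

Equation (S9) also gives $\langle b\rangle=o(T^{p/2})$, so subtracting $\langle h\rangle^2$ does not change Eq. (9).

*Reduction to single modes.* Put $\gamma_a=1-e^{-xw_a\phi_a}$. The quantity $1-e^{-xb^{\rm G}}$ lies between $\max_a\gamma_a$ and $\sum_a\gamma_a$. Hence

$$
\Big|(1-e^{-xb})^2-\sum_a\gamma_a^2\Big|\le x^2\left[|b-b^{\rm G}|(b+b^{\rm G})+O\right]. \tag{S10}
$$

Next fix $s_0$ and put $\tilde\kappa=(\kappa-\kappa(s_0))_+$, so that $\tilde\kappa\le c_0\phi$. Define

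$$
\Delta=\int\tilde\kappa(\omega/T)\,dn_i-\sum_aw_a\tilde\kappa(\omega_a/T).
$$

The argument for Eq. (S9) gives $\|\Delta\|_2=o(T^{p/2})$. For every $a$,

$$
|u-w_a\kappa_a|\le s_0^{-1}+|\Delta|+c_0\sum_{a'\ne a}w_{a'}\phi_{a'} .
$$

Using $\gamma_a\le\min\{1,xw_a\phi_a\}$, we obtain

$$
\sum_a\gamma_a^2\left|e^{-xu}-e^{-xw_a\kappa_a}\right|\le x^2\left[\frac{x}{s_0}(b^{\rm G})^2+b^{\rm G}|\Delta|+c_0O\right]. \tag{S11}
$$

Average Eqs. (S10) and (S11), and let $s_0\to\infty$ after $T\to0$. Uniformly for $x$ in any bounded interval,

$$
Y(xT,T)=\Big\langle\sum_ay(xw_a\kappa_a,\,xw_a\phi_a)\Big\rangle+x^2\,o(T^p). \tag{S12}
$$

Since $y(\alpha,\gamma)\le\gamma$, the first term is $\lesssim xT^p$, whereas $(xT)^2V\asymp x^2T^p$. The second condition in Eq. (6) therefore holds for large fixed $x$.

*The sum rule.* Define

$$
J(s)=\int_0^\infty y(t\kappa,t\phi)\,\frac{dt}{t^2}=\ell(\kappa)-2\,\ell(\kappa+\phi)+\ell(\kappa+2\phi).
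$$

Dropping the factor $e^{-t\kappa}$ shows that $0\le J\le2\phi\ln2$.

Rescaling $t$ shows that a coordinate of weight $w$ contributes exactly $wJ$ to the integral over all $t$. Since $\sum_i\psi_a(i)^2=1$, each mode contributes $J(\omega_a/T)$, whatever its shape. Cutting the integral at $t=x$ lowers this by at most

$$
\sum_i\min\{\psi_a(i)^2J,\ 1/x\}\lesssim J^{3/4}x^{-1/4},
$$

where we used $y\le1$ and $\psi_a(i)^2\lesssim(1+r_{ai})^{-4}$.

Both $s^\beta J$ and $s^\beta J^{3/4}$ are integrable. Integrating Eq. (S12) therefore proves Eq. (10), with $c_\beta=\int_0^\infty s^\beta J\,ds$.

To obtain Eq. (11), insert $s\kappa=\tanh(s/4)$, $s(\kappa+\phi)=\coth(s/2)$ and $s(\kappa+2\phi)=\coth(s/4)$. The terms in $\ln s$ cancel. For $\beta=4$, expanding the integrand in exponentials gives

$$
c_4=768\sum_{k,l\ {\rm odd}}\frac1{k(k+l)^4}-24\sum_{k\ {\rm odd}}\frac1{k^5}-48\sum_{k\ {\rm odd},\ l\ge1}\frac1{k(k+l)^4},
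$$

with all indices positive. The three terms are approximately $53.55$, $24.11$ and $4.10$, so $c_4\approx25.3$. ∎
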